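\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\title{Silting-discrete categories with a full exceptional collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the silting-discrete algebraic triangulated categories with a full exceptional collection, apart from nine explicit families of ranks four to six. This covers acyclic quivers with arbitrary relations, gradings and differentials, as well as quasi-hereditary algebras. The list consists of Dynkin quivers, graded skew-gentle algebras of genus zero with no simple closed curve of winding number zero, and graded versions of the Auslander algebra of $k[x]/(x^n)$. We also prove the criterion for skew-gentle algebras expected by Chang, Jin, Schroll and Wang.
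\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Gabriel's theorem, finiteness of representation type can be read off from the graph of a quiver. For derived categories, Vossieck \cite{V01} obtained a comparable answer that allows relations: a connected derived-discrete algebra is piecewise hereditary of Dynkin type, or gentle with one cycle. Fushimi--Xing \cite{FX26} extended this to graded algebras.

A weaker condition is \emph{silting-discreteness}, which asks that the intervals in the poset of silting objects \cite{AI12} be finite. It forces all bounded $t$-structures to be algebraic and the stability manifold to be contractible \cite{AMY19}. The existing classifications start from a prescribed kind of algebra. Aihara--Honma \cite{AH24} treated simply connected algebras, and Fushimi \cite{F26} treated acyclic graded quivers with no relations and no differential. Chang--Jin--Schroll--Wang \cite{CJSW} treated smooth and proper graded gentle algebras, and found a necessary condition for skew-gentle algebras.

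Here we assume only that the category has a full exceptional collection. One more series then appears. Let $W_n(d)$ be the graded algebra of triangular $n\times n$ matrices with diagonal entries in $k$ and off-diagonal entries in $k[\varepsilon]/(\varepsilon^2)$, where $|\varepsilon|=d$. It is derived equivalent to the Auslander algebra of $k[x]/(x^n)$ for $d=1$, and to the Khovanov--Seidel algebra for $d=-1$. In particular, this series contains categories of wild type.

\begin{main}\label{main}
Let $\T$ be a connected category with a full exceptional collection of length $n$. If $4\le n\le6$, assume that $\T$ is not in one of the nine families of Definition~\ref{dfn:nine}. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\T$ is silting-discrete;
\item[(2)] $\T\simeq\per A$, where $A$ is one of the following:
\begin{itemize}
\item[(a)] the path algebra of a quiver of type ADE;
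\item[(b)] a graded skew-gentle algebra, acyclic apart from its special loops, whose surface has genus zero, at most one orbifold point, and no simple closed curve of winding number zero;
\item[(c)] $W_n(d)$ with $n\ge3$ and $d\ne0$.
\end{itemize}
\end{itemize}
In particular, a connected algebra $kQ/I$, with $Q$ acyclic and $\#Q_0\ge7$, is silting-discrete if and only if it is derived equivalent to an algebra in (a) or (b).
\end{main}

Each of the nine families depends on one integer. We do not decide which of their members are silting-discrete.

The implication $(2)\Rightarrow(1)$ needs the converse left open after \cite[Theorem~1.3]{CJSW}. We prove it without assuming acyclicity. The gentle algebra $\wt A$ in the statement is given in Definition~\ref{dfn:tilde}.

\begin{main}\label{main:skew}
Let $A$ be a connected graded skew-gentle algebra such that $\wt A$ is smooth and proper and $\per A$ has a silting object. Then $A$ is silting-discrete if and only if its surface has genus zero, at most one orbifold point, and no simple closed curve of winding number zero.
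\end{main}

For $(1)\Rightarrow(2)$ we have to recover a dg algebra, including its higher products, from a finiteness condition. We start from Fushimi's theorem, which bounds the total dimension of the morphism space of an exceptional pair by two. We exploit this bound throughout a mutation class, in the spirit of the $2$-finiteness criterion of Fomin--Zelevinsky \cite{FZ03}. The types (a), (b) and (c) arise when the largest subcollection with pairwise two-dimensional morphism spaces has one, two, or at least three members.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:pre} recalls the tools and introduces the algebras. Section~\ref{sec:main} proves Theorem~\ref{main}, except for the silting-discreteness of (b) and (c). That and Theorem~\ref{main:skew} are proved in Section~\ref{sec:models}.

\medskip\noindent
\textbf{Conventions and notation.}
The field $k$ is algebraically closed, and $D$ is the $k$-dual. The category $\T$ is the perfect derived category of a dg algebra with finite-dimensional total cohomology, and we use its dg enhancement throughout. Graded algebras have zero differential. Morphisms compose from right to left. We put $\Hom^\bullet(X,Y)=\bigoplus_i\Hom^i(X,Y)$, where $\Hom^i(X,Y)=\Hom(X,\Sigma^iY)$, and $h(X,Y)=\dim\Hom^\bullet(X,Y)$.

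\section{Preliminaries}\label{sec:pre}

\subsection{Silting theory}

Write $M\ge N$ if $\Hom^{>0}(M,N)=0$. An object $M$ is \emph{silting} if $M\ge M$ and $\thick M=\T$. We identify silting objects with the same additive closure. The category is \emph{silting-discrete} if all intervals $[M,\Sigma^lM]$ of silting objects are finite. We use the following results.

\begin{thm}\label{thm:known}
Assume that $\T$ has a silting object.
\begin{itemize}
\item[(1)] \cite[Theorem~2.10]{AH24} If $\T$ is silting-discrete, so is every thick subcategory that has a silting object.
\item[(2)] \cite[Theorem~2.4]{AM17} Suppose that a nonempty set of silting objects is closed under irreducible left mutation, and that $[M,\Sigma M]$ is finite for each member $M$. Then $\T$ is silting-discrete.
\item[(3)] \cite{AIR14,DIJ19} The interval $[M,\Sigma M]$ is finite if and only if $\End M$ has finitely many bricks. The summands of each member span a cone in $K_0(\T)\otimes\mathbb R$, and these cones have disjoint interiors. If the interval is finite, it is connected under mutation and the cones cover the space.
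\item[(4)] \cite{F26} A connected acyclic graded quiver has a silting-discrete path algebra exactly when it is of type ADE, or of type $\wt A$ with nonzero signed sum of degrees around the cycle.
\end{itemize}
\end{thm}

\subsection{Operations on exceptional collections}

A sequence $(E_1,\dots,E_n)$ is \emph{exceptional} if $\End^\bullet E_i=k$ and $h(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates $\T$; suitable shifts of its members then form a silting object. By a \emph{collection} we always mean a subsequence of a full exceptional sequence, and we shift its members freely.

\emph{Mutation} replaces consecutive members $(E,F)$ by $(L_EF,E)$ or $(F,R_FE)$, where
\[
L_EF=\cone(\Hom^\bullet(E,F)\otimes E\to F),\qquad
R_FE=\Sigma^{-1}\cone(E\to D\Hom^\bullet(E,F)\otimes F).
\]
The value of $h$ on the pair does not change. Every collection becomes an initial segment of a full one after mutating the remaining members. Hence a mutation of a collection is a collection.

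Two members are \emph{adjacent} if there is a nonzero morphism of some degree between them, and \emph{orthogonal} otherwise. The category $\T$ is \emph{connected} if it is not a product of two nonzero categories. Equivalently, the adjacency graph of any full collection is connected.

A \emph{module} over a collection $\G$ is a covariant dg functor from $\G$ to complexes, regarded in the derived category. It extends to $\thick\G$. Put $P_G=\RHom(G,-)$. We say that $\G$ \emph{has algebra} $A$ if, after shifts, its dg endomorphism algebra is quasi-isomorphic to $A$. A collection with at most three members has a formal algebra, since a higher product would need three composable radical morphisms.

\begin{lem}[gluing]\label{lem:glue}
Let $(\E,\G)$ be a collection, where $\E$ has algebra $kQ$ for a graded quiver $Q$. Its dg algebra is determined by that of $\G$ and by the isomorphism class of the diagram formed, in the derived category, by the modules $P_E|_\G$ for $E\in\E$ and the maps induced by the arrows. The dual statement also holds.
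\end{lem}

\begin{proof}
The algebra is triangular, so it is determined by its diagonal blocks and the bimodule between them. The length-one bimodule resolution of $kQ$ shows that every morphism of diagrams lifts to a morphism of bimodules in the derived category. A lift of an isomorphism is an isomorphism.
\end{proof}

\begin{lem}\label{lem:spread}
Let $\G$ be a connected collection.
\begin{itemize}
\item[(1)] Colour the members of $\G$ with two colours, using both. After interchanging orthogonal neighbours, some two consecutive members are adjacent and have different colours.
\item[(2)] If $\Phi$ is a nonzero module, then $\G$ can be mutated so that $\Phi$ is nonzero on every member.
\end{itemize}
\end{lem}

\begin{proof}
(1) Take adjacent members $G,G'$ of different colours, in this order, as close together as possible. No other edge within the interval from $G$ to $G'$ joins the two colours. So the intermediate members coloured like $G'$ can be moved to the left of $G$, and the others to the right of $G'$.

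(2) Colour the members according to whether $\Phi$ vanishes. In the pair given by (1), mutate the member on which $\Phi$ vanishes through the other. Then $\Phi$ is nonzero on the new object. Repeat.
\end{proof}

\subsection{The algebras in the classification}

In $W_N(d)$ we write $x$ and $y$ for the morphisms $i\to j$ given by $1$ and $\varepsilon$. Thus $xy=yx$ and $yy=0$. This algebra is isomorphic to its opposite. Its \emph{standard module} $\Phi$ has $k$ at each vertex, with $x$ acting by $1$ and $y$ by $0$. Let $\Psi$ be the module with $k[\varepsilon]/(\varepsilon^2)$ at each vertex and the evident action.

\begin{lem}\label{lem:W}
Let $N\ge2$ and $d\ne0$.
\begin{itemize}
\item[(1)] $\End^\bullet\Phi=k[\eta]/(\eta^N)$, where $|\eta|=1-d$.
\item[(2)] Let $N\ge3$, and let $X$ be a module with one-dimensional cohomology at each vertex. If $x$ or $y$ acts invertibly between any two consecutive vertices, then $X$ is a shift of $\Phi$.
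\item[(3)] $\End^d\Psi$ is spanned by multiplication by $\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
Up to grading shifts, $\Phi$ has the resolution
\[
0\to P_N\xrightarrow{y}\cdots\xrightarrow{y}P_2\xrightarrow{y}P_1\to\Phi\to0 .
\]
This gives (1), where $\eta$ is the chain map with components $\pm x\colon P_{i+1}\to P_i$.

(2) Suppose that some $y$ is invertible. At a neighbouring step, $yy=0$ forces $y$ to be zero, so $x$ is invertible there. This contradicts $xy=yx$. Hence every $x$ is invertible, and we may put the cohomology of $X$ in degree $0$. The resolution filters $\RHom(\Phi,X)$ with one-dimensional factors in the degrees $i(1-d)$ for $0\le i<N$. None of these degrees is $1$, so a generator $P_1\to X$ extends to $\Phi\to X$. This map is invertible at the first vertex, hence at every vertex.

(3) By the resolution, $\Hom^\bullet(\Phi,\Psi)$ has a basis in degrees $d$ and $c=(N-1)(1-d)$. Since $\Psi$ is an extension of $\Phi$ by $\Sigma^{-d}\Phi$, the complex $\RHom(\Psi,\Psi)$ has four one-dimensional factors, in degrees $d,c,0,c-d$. The equations $c=d$ and $c=2d$ have no integer solutions. Thus $\dim\End^d\Psi\le1$.
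\end{proof}

\begin{dfn}\label{dfn:nine}
Consider full collections $(E_1,\dots,E_N,G_1,\dots,G_m)$ given by the following gluing data. The $E_i$ have algebra $W_N(d)$ with $d\ne0$. The $G_l$ have the path algebra of $G_1\to\dots\to G_m$, possibly with one extra arrow $G_1\to G_m$. Each $G_l$ defines the standard module over $W_N(d)^{\rm op}$, and the arrows of the chain act by the identity. The \emph{nine families} are:
\begin{itemize}
\item $(N,m)=(3,1),(3,2),(4,1)$, with no extra arrow;
\item $(N,m)=(3,2),(3,3),(4,2)$, with an extra arrow of degree $j(1-d)\ne0$ acting by $\eta^j$, where $j=1$ or $2$.
\end{itemize}
\end{dfn}

For graded skew-gentle algebras and their surfaces we follow \cite{CJSW}. A special vertex carries an idempotent loop, at most one other incoming arrow $\alpha$ and at most one other outgoing arrow $\beta$, with $\beta\alpha=0$.

\begin{dfn}\label{dfn:tilde}
Let $A$ be graded skew-gentle. The graded gentle algebra $\wt A$ is obtained by replacing each special vertex by two vertices and two arrows $u,v\colon i'\to i''$, with $|u|=0$ and $|v|=1$. The arrow $\alpha$ ends at $i'$, the arrow $\beta$ starts at $i''$, and $\beta\alpha=0$ is replaced by $v\alpha=0=\beta v$.
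\end{dfn}

On the surface, this replaces each orbifold point by a boundary component of winding number $\pm1$. The other winding numbers are unchanged.

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{CJSW}}]\label{thm:CJSW}
A connected smooth and proper graded gentle algebra is silting-discrete if and only if its surface has genus zero and no simple closed curve of winding number zero. For a graded skew-gentle algebra, silting-discreteness implies these conditions and that there is at most one orbifold point.
\end{thm}

\section{Main theorem}\label{section:main}\label{sec:main}

Until the proof of Theorem~\ref{main}, we assume that $\T$ is connected and silting-discrete, and has a full exceptional collection.

\subsection{Kronecker pairs}

By Theorem~\ref{thm:known}(1) and (4), every exceptional pair satisfies $h(E,F)\le2$. If $h(E,F)=2$, then $\Hom^\bullet(E,F)$ has a homogeneous basis $x,y$ with $|x|\ne|y|$. We call such a collection $(E,F)$ a \emph{Kronecker pair}. A \emph{Kronecker triple} is a collection of three objects, any two of which form a Kronecker pair.

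For a Kronecker pair $(E,F)$, let $V(G)$ be the graded Kronecker module
\[
x,y\colon\Hom^\bullet(F,G)\longrightarrow\Hom^\bullet(E,G).
\]
If $V(G)\ne0$, we say that $G$ has \emph{type} $x$ when $x$ is invertible, and similarly for $y$.

\begin{lem}\label{lem:Kr}
Let $(E,F)$ be a Kronecker pair.
\begin{itemize}
\item[(1)] If $(E,F,G)$ is a collection and $V(G)\ne0$, then $V(G)$ is indecomposable and $G$ has type $x$ or $y$. The dual statement holds for $(G,E,F)$.
\item[(2)] In a collection containing $E$, $F$ and a third object $G$, the morphism spaces between $G$ and $E$ and between $G$ and $F$ have the same total dimension.
\item[(3)] If $(E,F,\G)$ is a collection and $\G$ is connected, then one of $x,y$ is invertible on $V(G)$ for all $G\in\thick\G$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Iterated mutation of $(E,F)$ gives pairs $(E_j,E_{j+1})$ for $j\in\mathbb Z$, and changes $V(G)$ by derived reflection functors. A preprojective or preinjective summand of $V(G)$ would make $h(E_j,G)$ unbounded. So $V(G)$ is regular. Since $|x|\ne|y|$, the determinant of $\lambda x+\mu y$ is a monomial. Hence $x$ or $y$ is invertible on each indecomposable summand.

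Suppose that $V(G)$ decomposes. It is then a sum of two modules of dimension $(1,1)$, and $(F,G)$ is a Kronecker pair. If the same arrow, say $y$, vanishes on both summands, then $y$ spans a simple summand of the module of $E$ over $(F,G)$. This contradicts the dual regularity statement.

Otherwise $\Hom^\bullet(F,G)$ has a homogeneous basis $x',y'$ such that $x'y=0=y'x$ and $x'x,y'y$ are independent. This condition is symmetric in the two pairs. It is preserved by mutating either pair, since reflections preserve the tubes. Put $p=|y|-|x|$ and $q=|y'|-|x'|$. A reflection changes the relative degree of the two summands of $V(G)$ by $p$. Thus, up to signs, mutations of the first pair replace $(p,q)$ by any $(p,q+jp)$. Likewise, mutations of the second pair replace it by any $(p+jq,q)$. The Euclidean algorithm now produces a Kronecker pair whose arrows have equal degrees, a contradiction.

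(2) By (1), only the order $(E,G,F)$ remains. For $G'=R_FG$ we have $h(E,G')=h(F,G')=h(G,F)$. The triangle defining $G'$ gives $h(E,G)\equiv h(G,F)\pmod2$. It also shows that $h(G,F)=0$ implies $h(E,G)=0$, and the converse is dual. Both numbers are at most $2$, so they agree.

(3) By Lemma~\ref{lem:spread}(2), we may assume that $V$ is nonzero on every member. If both types occur, Lemma~\ref{lem:spread}(1) gives consecutive adjacent members $G,G'$ of different types. There are no nonzero maps between $V(G)$ and $V(G')$, so $V(L_GG')$ has summands of both types. This contradicts (1).
\end{proof}

\begin{lem}\label{lem:weight}
Suppose that a collection has a graded algebra with a second $\mathbb Z$-grading, called weight. Define a symmetric form on the lattice spanned by its members by $(X,X)=2$ and
\[
(X,Y)=\sum_{i,w}(-1)^{i+w}\dim\Hom^{i,w}(X,Y)\qquad(X\text{ before }Y).
\]
Suppose that the Gram matrix of a subcollection is, up to signs of basis vectors, a Euclidean Cartan matrix with null root $\delta$. Then $(\delta,X)=0$ for every member $X$.
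\end{lem}

\begin{proof}
Mutations can be performed compatibly with weights. They act on the lattice by the usual reflections, up to sign, and all Gram entries remain bounded by $2$ in absolute value. If $X$ is outside the subcollection, mutate it to the right of the subcollection. This does not change $(\delta,X)$.

A Euclidean quiver has an exceptional pair generating a Kronecker category, and mutation is transitive on its full exceptional sequences \cite{CB93}. So mutations within the subcollection produce classes $\pm(a+j\delta)$ with $a$ fixed and $j$ unbounded. Since $|(a+j\delta,X)|\le2$, the claim follows.
\end{proof}

The first case of the classification is a standard argument with one-point extensions; compare \cite{BL03}.

\begin{prop}\label{prop:A}
If $\T$ has no Kronecker pair, then $\T\simeq\per kQ$ for a quiver $Q$ of type ADE.
\end{prop}

\begin{proof}
Take a full collection $(E,\G)$, and let $\G_i$ be the components of $\G$. By induction on the length, $\thick\G_i\simeq\per kQ_i$ with $Q_i$ Dynkin. The module $\Phi_i=P_E|_{\G_i}$ is nonzero. By Lemma~\ref{lem:spread}, we may assume that it is one-dimensional on each member. A nonzero morphism between members acts invertibly on $\Phi_i$, since otherwise $E$ and its cone form a Kronecker pair. Hence $\Phi_i$ is indecomposable.

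After reflections and a shift, an indecomposable object over a Dynkin quiver becomes projective. So $\T\simeq\per kQ$, where $Q$ is a tree obtained by joining a new vertex to one vertex of each reoriented $Q_i$. Apply Theorem~\ref{thm:known}(4).
\end{proof}

\subsection{Kronecker pairs without triples}

Assume in this subsection that $\T$ has a Kronecker pair $(E,F)$ but no Kronecker triple. By Lemma~\ref{lem:Kr}, we have $h(F,G)\le1$ for every collection $(E,F,G)$. We also have the following property, for every Kronecker pair.
\begin{itemize}
\item[$(*)$] Let $(E,F,G,G')$ be a collection with $h(F,G)=h(F,G')=1$ and $h(G,G')\ne0$. Then some homogeneous morphism $G\to G'$ is invertible on $\Hom^\bullet(F,-)$.
\end{itemize}
Indeed, if $h(G,G')=1$ and this fails, then $h(F,L_GG')=2$. If $h(G,G')=2$, apply Lemma~\ref{lem:Kr}(1) to $(F,G,G')$.

Complete $(E,F)$ to a full collection $(E,F,\G)$. By Lemma~\ref{lem:Kr}(3), $\thick\G$ is an orthogonal product $\C_x\times\C_y$, where the subscript indicates the invertible arrow. We describe $\C_x$; the same discussion applies to $\C_y$. Put $\Phi=P_F|_{\C_x}$. The arrow $x$ identifies $\Phi$ with a shift of $P_E|_{\C_x}$, and $y$ then gives
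\[
t_x\in\End^\bullet\Phi,\qquad |t_x|=|y|-|x|\ne0 .
\]
Call a full collection of $\C_x$ \emph{thin} if $\Phi$ is nonzero on each member. Thin collections exist by Lemma~\ref{lem:spread}, since $\T$ is connected. We shift their members so that $\Phi(G)=k$ lies in degree $0$.

\begin{lem}\label{lem:twins}
No member of a thin collection is orthogonal to two others.
\end{lem}

\begin{proof}
Suppose that $G_1$ is orthogonal to $G_2$ and $G_3$. We may take them in this order. The triangle $F'\to F\to G_1\oplus G_2\to$ gives a collection $(E,G_1,G_2,F',G_3)$. The map $\Hom^\bullet(E,F)\to\Hom^\bullet(E,G_1\oplus G_2)$ has rank one, so $h(E,F')=2$. By Lemma~\ref{lem:Kr}, $h(F',G_3)=h(E,G_3)=1$. The triangle then shows that $h(G_2,G_3)$ is even.

If $h(G_2,G_3)=0$, mutating $F$ through all three objects gives $F''$ with $h(E,F'')=2+3-2=3$, which is impossible.

Suppose that $h(G_2,G_3)=2$, and put $G_2'=R_{F'}G_2$. Then $h(F',G_2')=h(G_2,F')=1$, and $G_2$ is a shift of the cone of $F'\to G_2'$. It follows that $h(G_2',G_3)=1$ and that the composite $F'\to G_2'\to G_3$ is zero. This contradicts $(*)$ for $(E,F')$.
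\end{proof}

We call two orthogonal members of a thin collection \emph{twins}. Twins are consecutive: a member between them would be adjacent to both, and $(*)$ would give a nonzero composite. By Lemmas~\ref{lem:Kr}(2) and~\ref{lem:twins}, a twin lies in no Kronecker pair of the thin collection. Any other member lies in at most one. Thus the collection is a sequence of \emph{levels}, each a single object or a pair of twins.

\begin{dfn}
Take a poset consisting of successive antichains of size one or two, each entirely below the next. Choose disjoint pairs $G<G'$ of singleton levels. A \emph{chain algebra} is obtained from the incidence algebra by adding, for each chosen pair, a graded arrow $y_G\colon G\to G'$ whose products with all arrows vanish. Its \emph{standard module} is the constant module $k$ on the poset, with each $y_G$ acting by zero.
\end{dfn}

\begin{lem}\label{lem:formal}
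A thin collection with the least number of Kronecker pairs has a chain algebra, and $\Phi$ is its standard module.
\end{lem}

\begin{proof}
We add levels from right to left. Assume the claim for a final segment $\HH$ and for $\Phi|_\HH$, and consider the preceding level. We apply Lemma~\ref{lem:glue} with $\E$ consisting of $F$ and this level. It suffices to determine the maps $P_G|_\HH\to\Phi|_\HH$ for $G$ in the level. They are surjective on cohomology by $(*)$.

If $G$ does not start a Kronecker pair, the map is an isomorphism, as required. If $(G,G')$ is a Kronecker pair, there is a triangle
\[
S\to P_G|_\HH\to\Phi|_\HH\xrightarrow{\kappa}\Sigma S,
\]
where $S$ is a shift of the simple module at $G'$. We must show that $\kappa=0$, for then $P_G|_\HH=\Phi|_\HH\oplus S$ and $S$ supplies $y_G$.

Let $G''$ be the left mutation of $G'$ through all earlier members of $\HH$. Then $S$ is a shift of $D\RHom(-,G'')$, so $\kappa$ is determined by its value at $G''$. Suppose that $\kappa\ne0$. Since $\Phi(G'')$ has dimension at most one, this value is an isomorphism. Hence $\Phi(G'')\ne0$ and $h(G,G'')=0$. Replacing $G'$ by $G''$ gives a thin collection in which $G$ and $G''$ are twins. It has fewer Kronecker pairs, a contradiction.
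\end{proof}

\begin{lem}\label{lem:sph}
Let $\Phi$ be the standard module of a nonzero chain algebra, and let $\nu$ be the derived Nakayama functor. Either $\End^\bullet\Phi=k$, or $\dim\End^\bullet\Phi=2$ and $\nu\Phi$ is a shift of $\Phi$.
\end{lem}

\begin{proof}
Let $\Phi_i\subseteq\Phi$ be the part supported on levels $\ge i$. If level $i$ is a single object that does not start a chosen pair, then $\Phi_i$ is projective. Otherwise, up to grading shifts, one of the following sequences is exact:
\begin{align*}
&0\to\Phi_{j+1}\to P_{G'}\xrightarrow{y_G}P_G\to\Phi_i\to0
&&\text{for a chosen pair in levels }i<j,\\
&0\to\Phi_{i+1}\to P_G\oplus P_{G'}\to\Phi_i\to0
&&\text{for twins in level }i.
\end{align*}
Apply $\RHom(-,\Phi)$. The two projectives contribute two dimensions. One gives the inclusion of $\Phi_i$. The other cancels the inclusion of the leftmost term, unless that term is zero.

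Splice these sequences, starting at $i=1$. If the process stops at a nonzero projective $\Phi_i$, then $\End^\bullet\Phi=k$. Otherwise it passes the last level, and $\dim\End^\bullet\Phi=2$. In that case the levels are partitioned into consecutive blocks, each a pair of twins or the interval of a chosen pair. The same blocks, read backwards, resolve the standard module of the opposite algebra. Up to signs, the dual of that resolution is $\nu$ applied to the resolution of $\Phi$. Hence $\nu\Phi$ is a shift of $\Phi$.
\end{proof}

Call a Kronecker pair $(E,F)$ \emph{forked} if there is a collection $(E,F,G,G')$ in which $G,G'$ are orthogonal and have the same type.

\begin{lem}\label{lem:fork}
If $t_x\ne0$, then $(E,F)$ is not forked, but some other Kronecker pair is forked.
\end{lem}

\begin{proof}
Let $\G_x$ be as in Lemma~\ref{lem:formal}. By Lemma~\ref{lem:sph}, $1,t_x$ is a basis of $\End^\bullet\Phi$, and $\nu\Phi$ is a shift of $\Phi$. Mutate $F$ through $\G_x$. This gives a triangle $F'\to F\to M\to$, where $M\in\C_x$ represents $\Phi$. The map
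\[
\Hom^\bullet(E,F)\to\Hom^\bullet(E,M)\cong\End^\bullet\Phi
\]
sends $x,y$ to $1,t_x$. So $E$ and $F'$ are orthogonal.

The functor $R=R_{F'}$ is fully faithful on $\C_x$. Up to fixed shifts, there are natural isomorphisms for $G\in\C_x$:
\[
\RHom(E,RG)\cong\Phi(G),\qquad
\RHom(F',RG)\cong D\RHom(G,M)=(\nu\Phi)(G)\cong\Phi(G).
\]

Suppose that $G,G'$ make $(E,F)$ forked. If they lie in $\C_x$, then $(E,F',RG,RG')$ has the path algebra of a bipartite square with all arrows in degree $0$. If they lie in $\C_y$, the same holds for $(E,F',G,G')$, because $M$ is orthogonal to $\C_y$. Both contradict Theorem~\ref{thm:known}(1) and (4).

In particular, $\G_x$ has no twins. By the proof of Lemma~\ref{lem:sph}, it contains a Kronecker pair $(G,G')$. The orthogonal objects $E,F'$ define the same nonzero module over $(RG,RG')$, up to shift. Mutating them to the right through this pair shows that it is forked.
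\end{proof}

\begin{prop}\label{prop:B}
If $\T$ has a Kronecker pair but no Kronecker triple, then $\T\simeq\per A$ for a graded skew-gentle algebra $A$ that is acyclic apart from its special loops.
\end{prop}

\begin{proof}
Choose $(E,F)$ forked if possible. Lemma~\ref{lem:fork} and its counterpart for $y$ give $t_x=0$ and $t_y=0$. Lemmas~\ref{lem:glue} and~\ref{lem:formal} now determine the algebra of a full collection. It consists of $x,y\colon E\to F$ and two chain algebras attached to $F$ by their standard modules. The arrows from $F$ into the first chain kill $y$, and those into the second kill $x$.

Merge each pair of twins into one vertex with an idempotent loop. After a change of sign, the commutativity relation through the twins becomes $\beta\alpha=0$. The resulting presentation is skew-gentle.
\end{proof}

\subsection{Kronecker triples}

\begin{lem}\label{lem:parallel}
If $N\ge3$ and any two members of a collection $(E_1,\dots,E_N)$ form a Kronecker pair, then it has algebra $W_N(d)$ for some $d\ne0$.
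\end{lem}

\begin{proof}
For $N=3$, Lemma~\ref{lem:Kr}(1) says that one arrow is invertible on $V(E_3)$ and that the other gives a nilpotent Jordan block of size two. This is the multiplication of $W_3(d)$.

Let $N>3$. By induction, $(E_2,\dots,E_N)$ has algebra $W_{N-1}(d)$. The restriction of $P_{E_2}$ to $(E_3,\dots,E_N)$ is then $\Psi$. By Lemma~\ref{lem:Kr}, one arrow $E_1\to E_2$ is invertible on this restriction. The other gives a homogeneous $t\in\End^\bullet\Psi$ which is nonzero and nilpotent at each vertex. Since $t$ commutes, up to sign, with both morphisms $E_3\to E_4$, it has degree $d$ rather than $-d$. By Lemma~\ref{lem:W}(3), it is a nonzero multiple of $\varepsilon$. Apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{prop}\label{prop:C}
If $\T$ has a Kronecker triple, then $\T\simeq\per W_n(d)$ with $d\ne0$, or $\T$ is in one of the nine families.
\end{prop}

\begin{proof}
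Choose a full collection $(E_1,\dots,E_N,\G)$ whose first $N$ members are as in Lemma~\ref{lem:parallel}, with $N$ maximal. We may assume that $\G$ is nonempty. By maximality and Lemmas~\ref{lem:Kr}(2) and~\ref{lem:spread}, we may arrange that $h(E_i,G)=1$ for all $i$ and all $G\in\G$. By Lemmas~\ref{lem:Kr}(1) and~\ref{lem:W}(2), each $G$ then defines the standard module $\Phi$ over $W_N(d)^{\rm op}$.

If $G,G'$ are adjacent members, in this order, some morphism $x'\colon G\to G'$ induces an isomorphism of these modules. This follows as in $(*)$, using the maximality of $N$. If $(G,G')$ is a Kronecker pair, its other arrow $y'$ gives $t\in\End^{d'}\Phi$, where $d'=|y'|-|x'|\ne0$.

\medskip
\textsc{Step 1}: \emph{No two members of $\G$ are orthogonal. For each Kronecker pair in $\G$, the restriction of $t$ to $(E_1,E_2,E_3)$ is nonzero.}

Otherwise, Lemma~\ref{lem:glue} shows that $(E_1,E_2,E_3,G,G')$ has a formal algebra in which $\varepsilon$ and $y'$, if present, admit independent weights. Give the other generators weight zero, and make degree plus weight odd for $\varepsilon$ and $y'$. Then
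\[
(E_i,E_j)=0\ \ (i\ne j),\qquad (G,G')=0,\qquad (E_i,G)=(E_i,G')=1.
\]
The square $E_1,E_2,G,G'$ has null root $\delta=E_1+E_2-G-G'$, and $(\delta,E_3)=-2$. This contradicts Lemma~\ref{lem:weight}.

By Lemma~\ref{lem:W}(1), it follows that $d'=j(1-d)$ with $j\in\{1,2\}$, and that $t$ is a nonzero multiple of $\eta^j$.

\medskip
\textsc{Step 2}: \emph{$\G$ contains no Kronecker triple.}

Such a triple would have algebra $W_3(d')$. By Lemma~\ref{lem:W}(2), its arrows $x$ are the ones acting invertibly. Its relation $yy=0$ gives $\eta^{2j}=0$ in $k[\eta]/(\eta^3)$. So $j=2$ and $d'=2-2d$. The same argument in the opposite category, with the two triples exchanged, gives $d=2-2d'$. Hence $3d=2$, which is impossible.

\medskip
\textsc{Step 3}: \emph{A Kronecker pair $(G,G')$ in $\G$ consists of the first and last members.}

Suppose that $H$ follows $G'$, and let $f\colon G'\to H$ be nonzero. By Steps 1 and 2, $h(G,H)=1$ and $f$ is invertible on $\Phi$. Thus $fx'\ne0$, and $fy'=0$ for degree reasons. This forces $t=0$, contrary to Step 1. A member preceding $G$ is excluded in the same way.

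\medskip
\textsc{Step 4}: Delete $G'$ if $\G$ has a Kronecker pair, and call the remaining members $G_1,\dots,G_r$. They have the path algebra of a linearly oriented quiver of type $A_r$, whose arrows act invertibly on $\Phi$. By Lemma~\ref{lem:glue}, we may again make degree plus weight odd for $\varepsilon$. Mutate the $G_l$ to objects with classes $G_1,G_2-G_1,\dots,G_r-G_{r-1}$, up to sign and order.

Together with the $E_i$, these objects have the Gram matrix of a tree, with $N$ leaves and a tail of length $r-1$ attached to $G_1$. If $N+r\ge6$, this tree properly contains $\wt D_4$. A neighbour of that subdiagram pairs nontrivially with its null root, contrary to Lemma~\ref{lem:weight}. So $(N,r)$ is $(3,1)$, $(3,2)$ or $(4,1)$.

In particular, $\G$ has at most three members and its algebra is formal. Steps 1 and 3 and Lemma~\ref{lem:glue} identify $\T$ with a category of Definition~\ref{dfn:nine}.
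\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$: Combine Propositions~\ref{prop:A}, \ref{prop:B} and~\ref{prop:C}. The conditions on the surface in (b) follow from Theorem~\ref{thm:CJSW}.

$(2)\Rightarrow(1)$: For (a), use Theorem~\ref{thm:known}(4). For (b), the quiver of $\wt A$ is acyclic, so Theorem~\ref{main:skew} applies. For (c), use Proposition~\ref{prop:W} below.

Finally, the symmetrized Euler form of $W_n(d)$ takes only even values. Hence $h(E,F)$ is even for every exceptional pair in $\per W_n(d)$. If $kQ/I$ were derived equivalent to $W_n(d)$, two adjacent indecomposable projectives would have at least two independent morphisms of degree $0$. This contradicts silting-discreteness.
\end{proof}

\section{Silting-discreteness of the two series}\label{sec:models}

\subsection{Skew-gentle algebras}

We regard $A$ as a deformation of $\wt A$. The interpretation of orbifold points as deformations of boundary components is due to Barmeier--Schroll--Wang \cite{BSW}. Lifting tilting complexes over a complete local ring goes back to Rickard \cite{R91}.

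\begin{proof}[Proof of Theorem~\ref{main:skew}]
Necessity is Theorem~\ref{thm:CJSW}. Conversely, assume the conditions on the surface. The same theorem shows that $\wt A$ is silting-discrete.

Let $\mathcal O=k[[s]]$, and let $K$ be an algebraic closure of its fraction field. Let $B=\wt A\otimes\mathcal O$, with differential given by $\partial u=sv$ at each special vertex and by zero on the other arrows. The nonzero paths other than the arrows $u,v$ are cycles, and their $k$-span is a subalgebra. It is isomorphic to $A$: send the special loop to $e_{i'}$, the arrow $\alpha$ to $\alpha+u\alpha$, and the arrow $\beta$ to $\beta u-\beta$, making these substitutions at every special vertex. Thus $B/sB=\wt A$, and $B\otimes_{\mathcal O}K$ is quasi-isomorphic to $A\otimes K$.

The category $\per\wt A$ has a full exceptional collection $E_1,\dots,E_n$ of string complexes. If the quiver is acyclic, take the projectives. In general, the surface has an exceptional dissection \cite{CS23}, whose arcs generate for any grading \cite{HKK17}.

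Work in the homotopy category of dg $B$-modules that are finitely generated projective as graded modules. Its Hom complexes are finite free over $\mathcal O$ and commute with the reduction $X\mapsto X_0=X/sX$. The differential of $E_i$ lifts order by order in $s$, since the obstructions lie in $\Hom^2(E_i,E_i)=0$. By Nakayama's lemma, the lifts are semiorthogonal and have graded endomorphism ring $\mathcal O$. Let $\T_{\mathcal O}$ be the category they generate, and let $\T_K$ be its base change to $K$. The exceptional objects identify the Grothendieck groups of $\per\wt A$, $\T_{\mathcal O}$ and $\T_K$.

Mutating $B$ through all the lifts gives an object with contractible reduction, which is therefore contractible. So $B\in\T_{\mathcal O}$, and $\per(A\otimes K)$ is a thick subcategory of $\T_K$.

The category $\T_{\mathcal O}$ is Krull--Schmidt and has silting objects. Consider the exact sequences
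\[
0\to\Hom^i(X,Y)/s\Hom^i(X,Y)\to\Hom^i(X_0,Y_0)\to\Hom^{i+1}(X,Y).
\]
They show that reduction preserves and reflects the relation $\ge$. They also show that $\End M_0=\End M/s\End M$ for silting $M$. Hence reduction preserves the indecomposable summands of $M$ and the approximations between them, so it commutes with mutation.

Let $M\in\T_{\mathcal O}$ be silting. The interval $[M_0,\Sigma M_0]$ is finite and connected under mutation, so each of its members lifts to some $N\in[M,\Sigma M]$. Then $N_K$ is a silting object in $[M_K,\Sigma M_K]$. Its cone contains the cone of $N_0$, since a summand can only split further over $K$. These finitely many cones therefore cover $K_0\otimes\mathbb R$. By Theorem~\ref{thm:known}(3), the $N_K$ exhaust $[M_K,\Sigma M_K]$.

Thus the set of all $M_K$ satisfies Theorem~\ref{thm:known}(2), and $\T_K$ is silting-discrete. So is $\per(A\otimes K)$, by Theorem~\ref{thm:known}(1). Extension of scalars preserves and reflects $\ge$, so it is injective on silting objects. Hence $A$ is silting-discrete.
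\end{proof}

\subsection{The algebras $W_N(d)$}

We express $W_N(d)$ as a derived quotient of an infinite-dimensional gentle algebra. This adapts the lifting of Brauer graph algebras to orders used by Eisele \cite{E21} and Gnedin \cite{G22}.

\begin{prop}\label{prop:W}
If $d\ne0$, then $W_N(d)$ is silting-discrete.
\end{prop}

\begin{proof}
Put $e=d+1$. Let $\Lambda$ be given by the quiver $1\to\dots\to N$, with arrows $x$ of degree $0$, and a loop $z_i$ of degree $e$ at each vertex. The relations are $xz=0=zx$, where $z=\sum_iz_i$. Define a dg algebra $W=\Lambda\oplus\Lambda\varepsilon$ by
\[
|\varepsilon|=d,\qquad \partial\varepsilon=z,\qquad \varepsilon^2=0,\qquad
\varepsilon x=x\varepsilon,\qquad \varepsilon z=(-1)^ez\varepsilon .
\]
The evident inclusion $W_N(d)\subseteq W$ is a quasi-isomorphism. Let $F\colon\per\Lambda\to\per W$ be induction, and let $U$ be restriction.

The algebra $\Lambda$ is smooth and gentle. Its surface is a disc with one boundary marked point and $N$ punctures, and its projectives are the edges of a star. We use the following description from \cite[Section~3]{HKK17}. Let $\tau$ be an embedded spanning tree on these $N+1$ points, with graded edges.
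\begin{itemize}
\item The edges of $\tau$ generate $\per\Lambda$, and their algebra $\Lambda_\tau$ is formal and gentle.
\item A basis of $\Lambda_\tau$ consists of the identities and the oriented angles between edges. Angles at different vertices have product zero. At a puncture $p$ they may wind any number of times, and the full turn $u_p$ has degree $e$.
\item The cone of the angle between two distinct consecutive edges is their concatenation.
\end{itemize}

As a $\Lambda$-bimodule, $W$ is the cone of multiplication by $z$, with source twisted by $z\mapsto(-1)^ez$. This twist fixes every string complex up to isomorphism, since signs along a string can be rescaled. So for each edge $b$ there is $z_b\in\End^eb$ with $UFb\cong\cone(z_b)$. For edges $a,b$, adjunction gives an exact sequence
\begin{equation}\label{eq:les}\tag{$**$}
0\to\coker(z_b)^i\to\Hom^i(Fa,Fb)\to\ker(z_b)^{i-d}\to0,
\end{equation}
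where $z_b$ acts on $\Hom^\bullet(a,b)$.

We have $z_b=\sum_pc_pu_p$ with every $c_p\ne0$, where $p$ runs over the punctures at the ends of $b$. For $e\ne0$, this follows from the degree of $z_b$ and the finite dimensionality of $\End^\bullet Fb$. For $e=0$ it follows from the case $e=2$, because the $\mathbb Z/2$-graded algebra, string complex and morphisms are the same.

\medskip
\textsc{Case }$d<0$:
Consider the trees whose angles all have degree $\le0$. The star is one of them. By \eqref{eq:les}, $F\tau$ is silting and $\Lambda_\tau^0\to\End F\tau$ is surjective. If $e=0$, the full turns become central nilpotent elements, since $u_pz_b=c_pu_p^2$. In particular, each $Fa$ is indecomposable.

A left approximation of an edge $a$ by the other edges is given by the angles of degree zero from $a$ to the next distinct edge at each end. There are at most two of these. The cone is obtained by sliding the corresponding ends of $a$ along those edges. Replacing $a$ by this cone gives another spanning tree, which is silting because it is a mutation. By surjectivity, $F$ preserves the approximation. Hence the objects $F\tau$ are closed under irreducible left mutation.

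The full turns act by zero on bricks over $\End F\tau$. Modulo the full turns, $\Lambda_\tau^0$ is a string algebra. A nontrivial nonzero path joins two distinct edges at a common vertex, and a string changes direction only by passing to the other end of an edge. So each string traces a walk in $\tau$ without backtracking, and there are finitely many strings. Thus $\End F\tau$ has finitely many bricks. Apply Theorem~\ref{thm:known}(2) and (3).

\medskip
\textsc{Case }$d>0$:
Consider the trees whose angles all have degree $\ge1$. The star is one of them after shifts. Such a tree is a simple-minded collection in $\per\Lambda$. By \eqref{eq:les}, $F$ is bijective on $\Hom^i(a,b)$ for $i\le1$, so $F\tau$ is simple-minded too. Let $\HH_\tau$ and $\HH$ be the corresponding hearts. The functor $F$ is $t$-exact.

The edges have no self-extensions, since $e\ge2$. Mutation at $a$ shifts $a$ and slides along it each edge $b$ with $\Hom^1(b,a)\ne0$. This gives another tree of the same kind, and it commutes with $F$. Silting objects of $\per W$ correspond to simple-minded collections, compatibly with mutation, and the heart is the module category of the endomorphism algebra \cite{KY14,SY19}. By Theorem~\ref{thm:known}, it remains to show that $\HH$ has finitely many bricks.

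Since $\Lambda_\tau$ is formal, $\HH_\tau$ consists of the nilpotent representations of the quiver of angles of degree one, subject to the relations that two consecutive angles at the same vertex compose to zero. Its strings again trace walks in $\tau$ without backtracking. So $\HH_\tau$ has finitely many indecomposables.

If $d\ge2$, then $F$ is also injective on $\Hom^2(a,b)$. Induction on length gives $\HH_\tau\simeq\HH$, and we are done.

Let $d=1$. The kernel of $W\otimes_\Lambda W\to W$ is freely generated by the graded-central cycle $\varepsilon\otimes1-1\otimes\varepsilon$. This gives a natural triangle
\[
\Sigma^{-1}Y\to FUY\to Y\xrightarrow{\zeta_Y}Y .
\]
The counit splits on the image of $F$, so $\zeta$ vanishes on the simples $Fa$. If $Y\in\HH$ is a brick, then $\zeta_Y$ is a scalar. This scalar is zero, by naturality with respect to a surjection $Y\to Fa$. Therefore $Y\cong H^0(FUY)\cong F(H^0UY)$. So $Y$ is a summand of the image of one of the finitely many indecomposables of $\HH_\tau$.
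\end{proof}

\begin{thebibliography}{CJSW}

\bibitem[AH24]{AH24} T.~Aihara and T.~Honma, When is the silting-discreteness inherited?, Nagoya Math. J. 256 (2024), 905--927.

\bibitem[AI12]{AI12} T.~Aihara and O.~Iyama, Silting mutation in triangulated categories, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem[AIR14]{AIR14} T.~Adachi, O.~Iyama and I.~Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014), 415--452.

\bibitem[AM17]{AM17} T.~Aihara and Y.~Mizuno, Classifying tilting complexes over preprojective algebras of Dynkin type, Algebra Number Theory 11 (2017), 1287--1315.

\bibitem[AMY19]{AMY19} T.~Adachi, Y.~Mizuno and D.~Yang, Discreteness of silting objects and $t$-structures in triangulated categories, Proc. Lond. Math. Soc. 118 (2019), 1--42.

\bibitem[BL03]{BL03} M.~Barot and H.~Lenzing, One-point extensions and derived equivalence, J. Algebra 264 (2003), 1--5.

\bibitem[BSW]{BSW} S.~Barmeier, S.~Schroll and Z.~Wang, Deformations of partially wrapped Fukaya categories of surfaces, preprint.

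\bibitem[CB93]{CB93} W.~Crawley-Boevey, Exceptional sequences of representations of quivers, CMS Conf. Proc. 14 (1993), 117--124.

\bibitem[CJSW]{CJSW} W.~Chang, H.~Jin, S.~Schroll and Q.~Wang, On the $\tau$-tilting finiteness and silting-discreteness of graded (skew-) gentle algebras, arXiv:2512.24316.

\bibitem[CS23]{CS23} W.~Chang and S.~Schroll, Exceptional sequences in the derived category of a gentle algebra, Selecta Math. 29 (2023).

\bibitem[DIJ19]{DIJ19} L.~Demonet, O.~Iyama and G.~Jasso, $\tau$-tilting finite algebras, bricks, and $g$-vectors, Int. Math. Res. Not. (2019), 852--892.

\bibitem[E21]{E21} F.~Eisele, Bijections of silting complexes and derived Picard groups, arXiv:2101.06258.

\bibitem[F26]{F26} R.~Fushimi, Silting-discrete graded path algebras, arXiv:2605.23704.

\bibitem[FX26]{FX26} R.~Fushimi and B.~Xing, A classification of derived-discrete graded algebras, arXiv:2606.15274.

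\bibitem[FZ03]{FZ03} S.~Fomin and A.~Zelevinsky, Cluster algebras II: Finite type classification, Invent. Math. 154 (2003), 63--121.

\bibitem[G22]{G22} W.~Gnedin, Silting theory under change of rings, arXiv:2204.00608.

\bibitem[HKK17]{HKK17} F.~Haiden, L.~Katzarkov and M.~Kontsevich, Flat surfaces and stability structures, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem[KY14]{KY14} S.~Koenig and D.~Yang, Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras, Doc. Math. 19 (2014), 403--438.

\bibitem[R91]{R91} J.~Rickard, Lifting theorems for tilting complexes, J. Algebra 142 (1991), 383--393.

\bibitem[SY19]{SY19} H.~Su and D.~Yang, From simple-minded collections to silting objects via Koszul duality, Algebr. Represent. Theory 22 (2019), 219--238.

\bibitem[V01]{V01} D.~Vossieck, The algebras with discrete derived category, J. Algebra 243 (2001), 168--176.

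\end{thebibliography}

\end{document}
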